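\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Sel{Sel}
\DeclareMathOperator\Sha{Sha}
\newcommand\leg[2]{\left(\frac{#1}{#2}\right)}

\title[Rational configurations and the Hasse principle]{Rational configuration problems and the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an invertible integer matrix $\eta=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$, Love introduced the genus one curve
\[H_\eta:y^2=(a(1-x^2)+b(2x))^2+(c(1-x^2)+d(2x))^2,\]
and showed that among matrices with entries at most $X$, the proportion for which $H_\eta$ is everywhere locally soluble is $O((\log X)^{-1/4})$. We prove that this proportion is asymptotic to an explicit positive multiple of $(\log X)^{-1/4}$, while the proportion with a rational point is only $O((\log X)^{-1})$. Hence almost all of the locally soluble curves violate the Hasse principle. Using the recently announced $2$-converse theorem, we also show that $(\log X)^{-1}$ is the exact order of magnitude.
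\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting curves in a family}

To $\eta=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\GL_2(\Q)$ we attach the curve
\[H_\eta:y^2=(a(z^2-x^2)+b(2xz))^2+(c(z^2-x^2)+d(2xz))^2\]
in the projective plane with weights $1,2,1$. It has a rational point exactly when $\eta$ sends some nonzero rational vector of rational length to another such vector. Let $\mathcal B(X)$ be the set of $\eta\in\GL_2(\Q)$ with entries in $\Z\cap[-X,X]$, and put
\begin{align*}
\mathcal L(X)&:=\{\eta\in\mathcal B(X):H_\eta(\Q_v)\ne\emptyset\text{ for every place }v\},\\
\mathcal R(X)&:=\{\eta\in\mathcal B(X):H_\eta(\Q)\neq\emptyset\}.
\end{align*}
Love \cite[Theorem 1.1]{love} proved that $|\mathcal R(X)|\le|\mathcal L(X)|\ll X^4(\log X)^{-1/4}$. In this paper we find the true size of both sets.

For $\mathcal L(X)$ we obtain an asymptotic formula. Let $\rho_p$ be the Haar measure of the set of $\eta\in M_2(\Z_p)$ with $H_\eta(\Q_p)\neq\emptyset$.

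\begin{thm}\label{thm:local}
As $X\to\infty$,
\[\frac{|\mathcal L(X)|}{(2X)^4}\sim\frac{\mathfrak c}{(2\log X)^{1/4}},\qquad\text{where}\quad \mathfrak c:=\frac1{\Gamma(3/4)}\prod_p\rho_p\left(1-\frac1p\right)^{-1/4}.\]
The product converges absolutely and $\mathfrak c>0$.
\end{thm}

Thus local methods cannot improve Love's exponent. For rational points, however, the correct exponent is four times as large.

\begin{thm}\label{thm:global}
Let $X$ be sufficiently large.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $|\mathcal R(X)|\ll X^4/\log X$.
\item Granting Theorem \ref{thm:converse} below, we have $|\mathcal R(X)|\gg X^4/\log X$. This holds even if we count only those $\eta$ for which $H_\eta(\Q)$ is infinite.
\end{enumerate}
\end{thm}

Theorems \ref{thm:local} and \ref{thm:global}(a) have the following immediate consequence.

\begin{cor}\label{cor:hasse}
The curve $H_\eta$ violates the Hasse principle for all $\eta\in\mathcal L(X)$ outside a subset of proportion $O((\log X)^{-3/4})$.
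\end{cor}

To produce rational points we use the following statement.

\begin{thm}[{\cite[Theorem 1.1]{openai}}]\label{thm:converse}
Let $E/\Q$ be an elliptic curve with $E(\Q)[2]\neq0$. If $\Sel_{2^\infty}(E)$ has $\Z_2$-corank $0$ or $1$, then the Tate--Shafarevich group $\Sha(E)$ is finite.
\end{thm}

The source of Theorem \ref{thm:converse} is a recent preprint, whose proof we have not verified. We use it once, in Lemma \ref{lem:point}, where the standard conjecture that $\Sha(E)[2^\infty]$ is finite would serve equally well. Theorem \ref{thm:local}, Theorem \ref{thm:global}(a) and Corollary \ref{cor:hasse} do not depend on it.

We do not obtain an asymptotic formula for $|\mathcal R(X)|$. That appears to require the distribution of ranks in the family $y^2=x(x-A)(x-B)$, whereas our method treats only a positive proportion of the relevant pairs $(A,B)$.

\subsection{Rational configuration problems}

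Let $\mathcal S\subseteq\PP^1(\Q)$ consist of the $(u:v)$ for which $u^2+v^2$ is a square. Love shows that many problems about rational distances amount to solving
\begin{equation}\label{eq:config}
au_1u_2+bu_1v_2+cv_1u_2+dv_1v_2=0,\qquad (u_1:v_1),(u_2:v_2)\in\mathcal S,
\end{equation}
and that the solutions are in bijection with the orbits of a group of order four on $H_\eta(\Q)$ \cite[Proposition 5.1]{love}. So Theorem \ref{thm:global} says that \eqref{eq:config} is soluble for $\asymp X^4/\log X$ of the matrices in $\mathcal B(X)$, and has infinitely many solutions for a positive proportion of these.

\subsection{Outline}

Section \ref{sec:prior} reviews related work, and Section \ref{sec:setup} collects the local analysis and the sieve bound used throughout. In Section \ref{sec:local} we prove Theorem \ref{thm:local} by showing that Love's local obstruction is equidistributed to moduli almost as large as $\det\eta$. Section \ref{sec:upper} proves Theorem \ref{thm:global}(a): a rational point determines a divisor of $\det\eta$, and this divisor imposes new congruence conditions at primes where $H_\eta$ has no local obstruction. Section \ref{sec:lower} proves Theorem \ref{thm:global}(b) by finding many curves $y^2=x(x-A)(x-B)$, with $A$ and $B$ sums of two squares, whose $2$-Selmer group is as small as possible. The last three sections are independent of one another.

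\section{Prior work on related problems}\label{sec:prior}

\subsection{Local solubility in families}

Large sieve upper bounds of the kind in \cite{love} go back to Serre \cite{serre}. Loughran and Smeets \cite{ls} proved them for general fibrations over projective space and conjectured that they are sharp, and Loughran, Rome and Sofos \cite{lrs} predicted the leading constant. Theorem \ref{thm:local} has the shape these conjectures suggest. For recent cases of the conjectures see Chan, Koymans and Rome \cite{ckr}. In our family the obstruction lies over the quadric $ad=bc$ and involves two independent quadratic characters.

\subsection{The Hasse principle for genus one curves}

About $76\%$ of all curves $y^2=f(x,z)$ with $f$ a binary quartic are everywhere locally soluble \cite{bcf}, and Bhargava \cite{bhcubic} conjectures that a quarter of these have a rational point. Thinner families can behave differently. By work of Bhargava and Ho \cite{bh} and Ishitsuka and Kanamura \cite{ik}, $0\%$ of the locally soluble forms $ax^4+bx^2z^2+cz^4$ are soluble, for a suitable height. As in that family, the Jacobian of $H_\eta$ has a rational $2$-isogeny, and the argument of Section \ref{sec:upper} is in essence a descent along it.

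\subsection{Selmer groups}

Describing a $2$-Selmer group by a matrix of Legendre symbols goes back to Heath-Brown and Monsky \cite{hbselmer}. Yu \cite{yu} bounded the average size of this group over all curves with full rational $2$-torsion. The idea of forcing a rational point by making the Selmer group minimal is Swinnerton-Dyer's \cite{sd}, and Colliot-Th\'el\`ene and Skorobogatov \cite{cts} have combined it with Theorem \ref{thm:converse}. Lowering a Selmer rank one prime at a time is a technique of Swinnerton-Dyer and of Mazur and Rubin \cite{mr}, which Koymans and Pagano \cite{kp} combined with linear equations in primes. Our task is to carry out this strategy with the loss of only a constant factor in the count.

\section{The structure of the family}\label{sec:setup}

\subsection{Notation}

We write $N(u,v)=u^2+v^2$. Over a field $K$ of characteristic zero, the nonzero vectors whose norm is a square are the multiples of the vectors $(z^2-x^2,2xz)$. So $H_\eta(K)\ne\emptyset$ if and only if $N(\zeta)$ and $N(\eta\zeta)$ are both squares for some nonzero $\zeta\in K^2$. In particular there is no real obstruction.

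The functions $\mu,\phi,\tau,\omega$ have their usual meanings, $P^+(k)$ is the largest prime factor of $k$ (with $P^+(1)=1$), and $C$ is an absolute constant that may change from line to line.

Identifying $\Q^2$ with $\Q(i)$, we have
\begin{equation}\label{eq:complex}
\eta\zeta=\alpha\zeta+\beta\bar\zeta,\qquad 2\alpha=(a+d)+i(c-b),\qquad 2\beta=(a-d)+i(b+c).
\end{equation}
Then $\det\eta=N\alpha-N\beta$. When $H_\eta$ is smooth its Jacobian is $y^2=x^3+(a^2+b^2+c^2+d^2)x^2+(ad-bc)^2x$ \cite[Section 3.2]{love}. This is $2$-isogenous to $E_{N\alpha,N\beta}$, where
\[E_{A,B}:y^2=x(x-A)(x-B).\]

\subsection{Local obstructions}

Let $p$ be an odd prime. Call $v\in\F_p^2$, or the line it spans, \emph{bad} if $N(v)$ is a nonresidue. There are $t_p:=\frac12\big(p-\leg{-1}p\big)$ bad lines. Set
\[\Omega_p:=\{uv^t:u,v\in\F_p^2\text{ bad}\},\qquad g(p):=\frac{|\Omega_p|}{p^4}=\frac{(p-1)t_p^2}{p^4}=\frac1{4p}+O(p^{-2}).\]
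Let $\mathcal Z\subseteq\mathbb A^4_\Z$ be the union of the two subschemes
\[a^2+b^2-c^2-d^2=ac+bd=0\qquad\text{and}\qquad ad-bc=a(a^2+b^2)(a^2+c^2)=0.\]
It has codimension two, and $|\mathcal Z(\F_p)|=O(p^2)$. We write $\eta\in\Omega_p$ when the reduction of $\eta$ lies in $\Omega_p$, and similarly for $\mathcal Z(\F_p)$. The next lemma is essentially \cite[Lemmas 4.1 and 4.3]{love}.

\begin{lem}\label{lem:obstruct}
Let $\eta\in M_2(\Z_p)$. If $\eta\in\Omega_p$, then $H_\eta(\Q_p)=\emptyset$. If $p$ is sufficiently large and $\eta\notin\Omega_p\cup\mathcal Z(\F_p)$, then $H_\eta(\Q_p)\ne\emptyset$.
\end{lem}
\begin{proof}
Suppose $\eta\equiv uv^t$ with $u,v$ bad, and let $\zeta\in\Z_p^2$ be primitive with square norm. The line orthogonal to $v$ is bad, so $v\cdot\zeta\not\equiv0$. Hence $\eta\zeta\equiv(v\cdot\zeta)u$ is bad.

Now let $\eta\notin\Omega_p\cup\mathcal Z(\F_p)$. If $p\mid\det\eta$, then $a^2+c^2$ or $a^2+b^2$ is a nonzero square modulo $p$, and we take $\zeta=(1,0)$ or $\zeta=(-b,a)$ respectively. If $p\nmid\det\eta$, then over $\overline{\F}_p$ the quartic defining $H_\eta$ is the product of the coprime forms $(a\pm ic)(z^2-x^2)+(b\pm id)(2xz)$. Their discriminants $4(a^2+b^2-c^2-d^2)\pm8i(ac+bd)$ are not both zero, so the quartic is not a square. By Weil's bound it takes a nonzero square value over $\F_p$, and Hensel's lemma applies.
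\end{proof}

It follows that $\rho_p=1-g(p)+O(p^{-2})$. Also $\rho_p>0$ for every $p$, since $a^2+c^2\equiv1\pmod{8p}$ guarantees a point. This proves the last sentence of Theorem \ref{thm:local}.

\subsection{Lattices and the large sieve}

For $v\in\PP^1(\Z/m\Z)$, let $\Lambda_v\subseteq\Z^2$ be the lattice of vectors congruent modulo $m$ to a multiple of $v$. It has index $m$ and determines $v$.

\begin{lem}\label{lem:lattice}
Consider sublattices of $\Z^2$ of index $m$, and let $T>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the second successive minimum is at most $T$, the lattice has $O(T^2/m)$ vectors of length at most $T$. In particular, $O(X^4/m^2)$ matrices in $\mathcal B(X)$ have both rows in any given lattice.
\item Only $O(\tau(m)m^2/T^2)$ lattices have second minimum greater than $T$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is standard. In (b), a shortest vector has length $O(m/T)$ by Minkowski's theorem. Write it as $ex$ with $x\in\Z^2$ primitive, and extend $x$ to a basis $x,x'$ of $\Z^2$. Then $e\mid m$, and the lattice has a basis $ex$, $jx+(m/e)x'$ with $0\le j<e$. So the count is $\ll\sum_{e\mid m}e(m/eT)^2$.
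\end{proof}

\begin{lem}\label{lem:sieve}
Let $Z\ge2$, and let $\Lambda$ be a lattice of rank $n\le4$ whose successive minima are at most $X/Z^4$. For each prime $p\le Z$ remove a proportion $\vartheta_p<1$ of the classes in $\Lambda/p^2\Lambda$. Let $k_0\mid k$ be positive integers with $k_0\le Z^{1/2}$. Suppose that $\vartheta_p\ge\kappa_p/p-O(p^{-2})$ for $p\nmid k$, where $\kappa_p\in[0,3]$ depends only on $p\bmod4$ and has mean value $\kappa$. Then the number of remaining vectors of length $O(X)$ is
\[\ll\frac{X^n}{\det\Lambda\,(\log Z)^\kappa}\left(\frac k{\phi(k)}\right)^3\prod_{p\mid k_0}(1-\vartheta_p).\]
\end{lem}
\begin{proof}
In coordinates given by a reduced basis, the vectors lie in a box of volume $O(X^n/\det\Lambda)$ with sides at least $Z^4$. The large sieve with moduli $q^2$, $q\le Z$ (see \cite{serre} or \cite[Chapters 2 and 4]{kowalski}), bounds their number by a constant times this volume divided by
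\[S=\sum_{q\le Z}\mu^2(q)\prod_{p\mid q}\frac{\vartheta_p}{1-\vartheta_p}.\]
Keep the terms $q=q_0q_1$ with $q_0\mid k_0$, $q_1\le Z^{1/2}$ and $(q_1,k)=1$. Let $h$ be multiplicative with $h(p)=\max(0,\kappa_p/p-C/p^2)$. Then
\[S\ge\prod_{p\mid k_0}(1-\vartheta_p)^{-1}\prod_{p\mid k}(1+3/p)^{-1}\sum_{q_1\le Z^{1/2}}\mu^2(q_1)h(q_1),\]
and the last sum is $\gg(\log Z)^\kappa$ by Wirsing's theorem.
\end{proof}

\section{Asymptotic count of locally soluble curves}\label{sec:local}

\subsection{Level of distribution}

Fix an even integer $W$ and a class $\eta_0\in M_2(\Z/W\Z)$. Implied constants in this subsection may depend on $W$. For squarefree $m$ coprime to $W$, let $\mathcal N_m$ count the $\eta\in\mathcal B(X)$ with $\eta\equiv\eta_0\pmod W$ and $\eta\in\Omega_p$ for all $p\mid m$. Put $g(m)=\prod_{p\mid m}g(p)$ and $t(m)=\prod_{p\mid m}t_p$.

Call $v\in\PP^1(\Z/m\Z)$ bad if it is bad modulo every $p\mid m$. There are $t(m)$ such $v$. Each $\eta$ counted by $\mathcal N_m$ has its rows in $\Lambda_v$ for exactly one bad $v$, so Lemma \ref{lem:lattice}(a) gives
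\begin{equation}\label{eq:crude}
\mathcal N_m\ll X^4t(m)/m^2.
\end{equation}

\begin{prop}\label{prop:level}
If $H:=X/\sqrt m\ge1$, then
\[\mathcal N_m=g(m)\left(\frac{2X}W\right)^4+O\left(C^{\omega(m)}\frac{X^4}mH^{-1/80}\right).\]
\end{prop}
\begin{proof}
Put $L=H^{1/160}$ and $K=\lceil H^{1/2}\rceil$. Let $F_p$ be the indicator function of the bad vectors in $\F_p^2$, let $f_p=(p-1)t_p/p^2$ be its mean, and let $G_p=F_p-f_p$. For $q\mid m$ define $F_q,f_q,G_q$ as products over $p\mid q$. These functions are bounded by $1$ and invariant under multiplying the argument by a unit. Since $g(m)=t(m)f_m/m^2$, we expect each bad $v$ to contribute $f_m(2X/W)^4/m^2$.

By Lemma \ref{lem:lattice}, the $v$ for which $\Lambda_v$ has second minimum greater than $L\sqrt m$ contribute $O(\tau(m)X^4/(mL^2))$ both to $\mathcal N_m$ and to the main term. We discard them. For each remaining bad $v$, choose a matrix $\gamma_v$ whose rows form a basis of $\Lambda_v$ and have length at most $L\sqrt m$. Then $\gamma_v\equiv u_vv^t\pmod m$ for some $u_v\in\PP^1(\Z/m\Z)$. The columns of $\gamma_v$ are independent vectors of length $O(L\sqrt m)$ in $\Lambda_{u_v}$, and $\gamma_v$ determines $v$. By Lemma \ref{lem:lattice}(a),
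\begin{equation}\label{eq:mult}
\text{the map $v\mapsto u_v$ has fibres of size $O(L^4)$.}
\end{equation}

Write $\eta=\xi\gamma_v$ with $\xi\in M_2(\Z)$. Then $\xi$ runs over one class modulo $W$ in a convex region of volume $(2X)^4/m^2=16H^4$ and diameter $O(HL)$. Allowing singular $\xi$ adds $O((HL)^3)$ matrices. The contribution of $v$ is therefore
\[\sum_\xi F_m(\xi u_v)+O((HL)^3)=\sum_{q\mid m}f_{m/q}\sum_\xi G_q(\xi u_v)+O((HL)^3).\]
The term $q=1$ gives the expected contribution, with error $O((HL)^3)$. For $1<q\le K^{1/2}$ the summand is periodic modulo $q$ with mean zero, so the sum over $\xi$ is $O(q(HL)^3)$.

Now let $q>K^{1/2}$. Tile $M_2(\mathbb R)$ by cubes of side $K$. Those meeting the boundary of the region contribute $O(K(HL)^3)$. For a cube $\mathcal C$ and a class $\xi_0$ modulo $W$, put $S(u)=\sum_{\xi\in\mathcal C,\ \xi\equiv\xi_0}G_q(\xi u)$. We claim that
\begin{equation}\label{eq:variance}
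\frac1{|\PP^1(\Z/m\Z)|}\sum_{u\in\PP^1(\Z/m\Z)}|S(u)|^2\ll C^{\omega(m)}K^{8-1/4}.
\end{equation}
The left side is at most $\sum_{\xi,\xi'\in\mathcal C}\prod_{p\mid q}T_p(\xi,\xi')$, where
\[T_p(\xi,\xi'):=\frac1{p+1}\bigg|\sum_{u\in\PP^1(\F_p)}G_p(\xi u)G_p(\xi'u)\bigg|\le1.\]
Let $\Delta(\xi,\xi')$ be the discriminant of the binary quartic $N(\xi u)N(\xi'u)$. It is a nonzero integer polynomial in the entries of $\xi$ and $\xi'$. We have $G_p(x)=-\frac12\leg{N(x)}p+O(1/p)$ when $N(x)\ne0$, so Hasse's bound gives $T_p\ll p^{-1/2}$ unless $p\mid\Delta(\xi,\xi')$. In particular the mean of $T_p$ over all residue classes is $O(p^{-1/2})$.

Choose $q_0\mid q$ which either lies in $(K^{1/2},K]$ or is a prime greater than $K$, and bound $T_p$ by $1$ for $p\nmid q_0$. In the first case, periodicity shows that the mean of $\prod_{p\mid q_0}T_p$ over $\mathcal C\times\mathcal C$ is $O(C^{\omega(q_0)}q_0^{-1/2})$. In the second case, $q_0\mid\Delta$ for a proportion $O(1/K)$ of the pairs, by the Schwartz--Zippel lemma, so the mean is $O(K^{-1/2})$. This proves \eqref{eq:variance}.

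There are $O((HL/K)^4)$ cubes and $W^4$ classes to consider, and $|\PP^1(\Z/m\Z)|\le2^{\omega(m)}m$. By \eqref{eq:mult}, \eqref{eq:variance} and Cauchy--Schwarz, the interior cubes contribute $O(C^{\omega(m)}mH^4L^8K^{-1/8})$ when summed over $v$ and $q$. Since $mH^4=X^4/m$, the total error is
\[\ll C^{\omega(m)}\frac{X^4}m\left(L^{-2}+\frac{KL^3}H+L^8K^{-1/8}\right)\ll C^{\omega(m)}\frac{X^4}mH^{-1/80}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

Fix a large $w$, and suppose the prime factors of $W$ are exactly the primes $p\le w$. Since $0<|\det\eta|\le2X^2$, the number of $\eta\in\mathcal B(X)$ with $\eta\equiv\eta_0\pmod W$ and $\eta\notin\Omega_p$ for all $p>w$ is
\begin{equation}\label{eq:legendre}
\sum_{m\le2X^2,\ (m,W)=1}\mu(m)\mathcal N_m.
\end{equation}
Let $x=X^2(\log X)^{-\nu}$ for a large constant $\nu$. As $t_p/p=\frac12+O(1/p)$, the sum of $t(m)/m$ over odd squarefree $m\le y$ is $O(y(\log y)^{-1/2})$. So by \eqref{eq:crude} the terms $m>x$ contribute
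\[O\big(X^4(\log X)^{-1/2}\log\log X\big).\]
For $m\le x$ we apply Proposition \ref{prop:level}. The error terms sum to $O(X^4(\log X)^{C-\nu/160})$, which is $O(X^4/\log X)$ if $\nu$ is large.

For the main terms, note that $\sum_{(m,W)=1}\mu(m)g(m)m^{1-s}=\zeta(s)^{-1/4}G(s)$, where the Euler product $G(s)$ converges absolutely for $\operatorname{Re}s>\frac12$. The Selberg--Delange theorem \cite[Chapter II.5]{tenenbaum} gives
\[\sum_{m\le y,\ (m,W)=1}\mu(m)g(m)m\sim\frac{G(1)}{\Gamma(-1/4)}\,y(\log y)^{-5/4}.\]
Hence the series $\sum_{(m,W)=1}\mu(m)g(m)$ converges, and its value is $0$ by Abel's theorem. Evaluating its tail by partial summation, we find
\[\sum_{m\le x,\ (m,W)=1}\mu(m)g(m)\sim\frac{\mathfrak c_w}{(\log x)^{1/4}},\]
where
\[\mathfrak c_w:=\frac{G(1)}{\Gamma(3/4)}=\frac1{\Gamma(3/4)}\prod_{p\le w}\left(1-\frac1p\right)^{-1/4}\prod_{p>w}(1-g(p))\left(1-\frac1p\right)^{-1/4}.\]
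So \eqref{eq:legendre} is asymptotic to $\mathfrak c_w(2X/W)^4(2\log X)^{-1/4}$.

Let $\mathcal L_w(X)$ be the set of $\eta\in\mathcal B(X)$ such that $H_\eta(\Q_p)\ne\emptyset$ for $p\le w$ and $\eta\notin\Omega_p$ for $p>w$. Solubility over $\Q_p$ is locally constant on the open set where $H_\eta$ is smooth, and this set has full measure. So the conditions at $p\le w$ can be approximated from above and below, arbitrarily well in measure, by unions of classes modulo a suitable $W$. Therefore
\[|\mathcal L_w(X)|\sim\mathfrak c_w\prod_{p\le w}\rho_p\cdot(2X)^4(2\log X)^{-1/4},\]
and $\mathfrak c_w\prod_{p\le w}\rho_p\to\mathfrak c$ as $w\to\infty$.

By Lemma \ref{lem:obstruct}, $\mathcal L(X)\subseteq\mathcal L_w(X)$, and every $\eta$ in the difference lies in $\mathcal Z(\F_p)$ for some $p>w$. The geometric sieve \cite[Theorem 3.3]{bhsieve} says that $O(X^4/M+X^3)$ points of the box lie in $\mathcal Z(\F_p)$ for some $p>M$. We use this with $M=X^{1/10}$. For $w<p\le M$, apply Lemma \ref{lem:sieve} to $M_2(\Z)$ with $Z=X^{1/4}$, $k_0=p$ and $k=p\prod_{\ell\le w}\ell$. We keep only $\mathcal Z(\F_p)$ at $p$, and remove $\Omega_\ell$ at the primes $\ell\nmid k$. This leaves $O(X^4(\log X)^{-1/4}(\log w)^3p^{-2})$ matrices. Altogether
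\[|\mathcal L_w(X)\setminus\mathcal L(X)|\ll\frac{(\log w)^3}w\cdot\frac{X^4}{(\log X)^{1/4}}+X^{39/10},\]
with an absolute constant. Letting $X\to\infty$ and then $w\to\infty$ completes the proof.\qed

\section{Upper bound on soluble curves}\label{sec:upper}

\subsection{Global obstructions}

Let $\eta\in\mathcal R(X)$. Then there are primitive vectors $\zeta,\zeta'\in\Z^2$ of square norm and an integer $\lambda\ge1$ with $\eta\zeta=\lambda\zeta'$. The adjugate $\eta^*$ satisfies $\eta^*\zeta'=(\det\eta/\lambda)\zeta$. Thus $\lambda\mid\det\eta$, and the involution $\eta\mapsto\eta^*$ of $\mathcal R(X)$ replaces $\lambda$ by $|\det\eta|/\lambda$. At the cost of a factor $2$, we may assume that $\lambda\le2X$.

As Gaussian integers, $\zeta=\iota\gamma^2$ and $\zeta'=\iota'\gamma'^2$, where $\iota,\iota'\in\{1,i\}$ and $\gamma$ is not divisible by any rational prime. By \eqref{eq:complex},
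\begin{equation}\label{eq:descent}
\alpha\iota\gamma^2+\beta\bar\iota\bar\gamma^2=\lambda\iota'\gamma'^2.
\end{equation}

\begin{lem}\label{lem:global}
Let $p\nmid2\lambda$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We cannot have $\eta\equiv uv^t\pmod p$ with $u$ bad.
\item Let $p\equiv1\pmod4$, and let $\pi\mid p$ be a Gaussian prime. If $\ord_\pi\alpha=1$ and $\ord_\pi\beta=0$, then $\lambda\iota\iota'\beta$ is a square modulo $\pi$. The same holds with $\alpha$ and $\beta$ exchanged.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), the vector $\eta\zeta=\lambda\zeta'$ is nonzero modulo $p$ and has square norm, so it is not a multiple of a bad vector.

For (b), suppose first that $\pi\mid\bar\gamma$. Then \eqref{eq:descent} gives $\pi\mid\gamma'$, hence $\pi^2\mid\alpha\gamma^2$, hence $\pi\mid\gamma$. But then $p\mid\gamma$, which is false. So $\beta\bar\iota\bar\gamma^2\equiv\lambda\iota'\gamma'^2\not\equiv0\pmod\pi$. As $\bar\iota=\pm\iota$ and $-1$ is a square, the claim follows. The other case is symmetric.
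\end{proof}

\subsection{Proof of Theorem \ref{thm:global}(a)}

The rows of $\eta$ lie in $\Lambda_v$, where $v$ is the class of $i\zeta$ in $\PP^1(\Z/\lambda\Z)$. This class is not bad modulo any odd $p\mid\lambda$. Since $p+1-t_p\le(p+3)/2$, the number of possible $v$ for a given $\lambda$ is $O(\lambda2^{-\omega(\lambda)}(\lambda/\phi(\lambda))^3)$. By Lemma \ref{lem:lattice}, the lattices with second minimum greater than $X^{3/4}$ account for
\[\ll\sum_{\lambda\le2X}\frac{\tau(\lambda)\lambda^2}{X^{3/2}}\cdot\frac{X^4}{\lambda^2}\ll X^{7/2}\log X\]
matrices, and we discard them.

Fix $\lambda,v,\iota,\iota'$, and let $\Lambda=\Lambda_v\times\Lambda_v$. For $p\nmid2\lambda$ we have $\Lambda/p^2\Lambda=M_2(\Z/p^2\Z)$. Lemma \ref{lem:global}(a) excludes a proportion $\frac1{2p}+O(p^{-2})$ of these classes.

If $p=\pi\bar\pi$, then the reductions of $\alpha$ and $\beta$ modulo $\pi^2$ and $\bar\pi^2$ are independent linear coordinates on $M_2(\Z/p^2\Z)$. So Lemma \ref{lem:global}(b) excludes four more sets, each of proportion $\frac1{2p}+O(p^{-2})$. Modulo $p$, the five sets lie on four distinct hyperplanes and the irreducible quadric $\det\eta=0$. Any two of them therefore meet in a proportion $O(p^{-2})$. The zero class is never excluded.

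We can now apply Lemma \ref{lem:sieve} with $Z=X^{1/16}$, $k=2\lambda$ and $k_0=1$. Here $\kappa_p=\frac52$ for $p\equiv1\pmod 4$ and $\kappa_p=\frac12$ for $p\equiv3\pmod4$, so $\kappa=\frac32$. Summing over $\lambda,v,\iota,\iota'$ gives
\[|\mathcal R(X)|\ll\frac{X^4}{(\log X)^{3/2}}\sum_{\lambda\le2X}\frac{2^{-\omega(\lambda)}}\lambda\left(\frac\lambda{\phi(\lambda)}\right)^6+X^{7/2}\log X.\]
The sum is at most $\prod_{p\le2X}(1+\frac1{2p}+O(p^{-2}))\ll(\log X)^{1/2}$, and the bound follows.\qed

\section{Lower bound on soluble curves}\label{sec:lower}

\subsection{From Selmer groups to matrices}

Call a pair of integers $A>B>0$ \emph{admissible} if, with $D:=(A-B)/4$,
\begin{itemize}
\item $A\equiv5$ and $B\equiv1\pmod{32}$, so that $D\equiv1\pmod8$;
\item $ABD$ is squarefree and $B,D>1$;
\item every prime factor of $AB$ is $1$ modulo $4$.
\end{itemize}
Write $B=k_2Q$ and $D=k_3R$, where $Q=P^+(B)$ and $R=P^+(D)$. Define $[a,p]\in\F_2$ by $\leg ap=(-1)^{[a,p]}$. Let $\mathsf M(A,B)$ be the following matrix over $\F_2$, indexed by the primes dividing $Ak_2k_3$.
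\begin{itemize}
\item For $p\neq q$, the $(p,q)$ entry is $0$ if $p$ and $q$ divide the same one of $A,k_2,k_3$, and is $[q,p]$ otherwise.
\item The $(p,p)$ entry is $[B,p]$ if $p\mid A$, and is $[A,p]$ if $p\mid k_2k_3$.
\end{itemize}
This matrix is symmetric by quadratic reciprocity. Vectors in its kernel correspond to triples of positive divisors $m\mid A$, $n\mid k_2$, $d\mid k_3$ such that
\begin{equation}\label{eq:kernel}
\begin{aligned}
\leg{nd}p&=\leg Bp^{\ord_pm}&&\text{for }p\mid A,\\
\leg{md}p&=\leg Ap^{\ord_pn}&&\text{for }p\mid k_2,\\
\leg{mn}p&=\leg Ap^{\ord_pd}&&\text{for }p\mid k_3.
\end{aligned}
\end{equation}

We view $\Sel_2(E_{A,B})$ as a group of triples $(\delta_1,\delta_2,\delta_3)$ of square classes with product $1$, a point $(x,y)$ with $y\ne0$ having image $(x,x-A,x-B)$. Over a local field, every class modulo $2$ contains a point with $y\neq0$.

\begin{lem}\label{lem:selmer}
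If $(A,B)$ is admissible and $\mathsf M(A,B)$ is invertible, then $\Sel_2(E_{A,B})$ has dimension $3$. It is spanned by $\delta_0:=(1,-1,-1)$ and the image of the $2$-torsion.
\end{lem}
\begin{proof}
We first check that $\delta_0$ is in the Selmer group. It is trivial at $p\equiv1\pmod4$, and unramified at the odd primes of good reduction. At the other places it is enough to find a nonzero square $x$ with $A-x$ and $B-x$ nonzero squares. Over $\mathbb R$ take $0<x<B$. Over $\Q_2$ take $x=B-64$, so that $A-x=4(D+16)$. For $p\mid D$, solve $r^2+s^2\equiv A\pmod p$ with $r\neq0$ and $p\nmid s$, and take $x=r^2$.

The points $(0,0)$ and $(A,0)$ have images $(AB,-A,-B)$ and $(A,AD,D)$. Together with $\delta_0$ these are independent.

Now let $(\delta_1,\delta_2,\delta_3)$ be any Selmer element. Every $\delta_j$ has even valuation at the odd primes of good reduction, and we claim the same at $2$. If $x$ is not a $2$-adic unit this is clear. If $x\equiv1\pmod4$, then one of $x-A$ and $x-B$ has valuation exactly $2$, so both have even valuation. The remaining case $x=A+2u$ with $u$ odd does not occur, since then
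\[\tfrac14x(x-A)(x-B)=(A+2u)\,u\,(u+2D)\equiv5\pmod8.\]

Next let $p\mid ABD$. Write $(e_1,e_2,e_3)=(0,A,B)$, and choose $\{i,j,k\}=\{1,2,3\}$ with $\ord_p(e_i-e_j)=1$. If $x\not\equiv e_i\pmod p$, then $(x-e_i)/(x-e_j)$ is a square. In this case $\delta_k$ is a square, and $\delta_i,\delta_j$ have even valuation. If $x\equiv e_i\pmod p$, then $\delta_k$ is the class of the unit $e_i-e_k$, and $\delta_i,\delta_j$ have odd valuation.

At the real place we have $\delta_1>0$, so after multiplying by $\delta_0$ if necessary all $\delta_j$ are positive. Our element is then $(mn,md,nd)$ with $m\mid A$, $n\mid B$ and $d\mid D$. Multiplying by $(AB,A,B)$ and $(A,AD,D)$ if necessary, we may assume $Q\nmid n$ and $R\nmid d$. The previous paragraph now gives \eqref{eq:kernel}, so $m=n=d=1$.
\end{proof}

\begin{lem}\label{lem:point}
Grant Theorem \ref{thm:converse}. Under the hypotheses of Lemma \ref{lem:selmer}, there is an $\eta\in\mathcal B(2\sqrt A)$ with $N\alpha=A$ and $N\beta=B$ such that $H_\eta(\Q)$ is infinite.
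\end{lem}
\begin{proof}
Let $E=E_{A,B}$. The corank of $\Sel_{2^\infty}(E)$ is at most $\dim\Sel_2(E)-2=1$, so $\Sha(E)$ is finite by Theorem \ref{thm:converse}. The Cassels--Tate pairing then shows that $\Sha(E)[2]$ has even dimension. This dimension is at most $1$, so it is $0$ (compare \cite[Corollary 1.3]{cts}). Thus $E(\Q)$ has rank $1$ and contains a point with image $\delta_0$. In other words,
\[A=r^2+s^2,\qquad B=r^2+t^2\qquad\text{for some }r,s,t\in\Q^\times.\]

Put $\alpha_0=s+ir$ and $\beta_0=t-ir$. We clear their denominators using elements of norm one. For each $p\equiv1\pmod4$ fix a factorization $p=\pi\bar\pi$. If $p\nmid AB$, then $\ord_\pi\bar\alpha_0=-\ord_\pi\alpha_0$, and $2ir=\alpha_0-\bar\alpha_0$ gives $|\ord_\pi\alpha_0|=\max(0,-\ord_pr)$. The same holds for $\beta_0$, so $\ord_\pi\alpha_0\equiv\ord_\pi\beta_0\pmod2$. Hence we can choose integers $e_p,f_p$, almost all zero, with
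\[0\le\ord_\pi\alpha_0+e_p-f_p\le\ord_pA,\qquad 0\le\ord_\pi\beta_0+e_p+f_p\le\ord_pB.\]
(For $p\mid AB$ one of the two ranges contains two integers, so parity is no obstacle.) Set
\[u'=\prod_p(\pi/\bar\pi)^{e_p},\qquad u=\prod_p(\pi/\bar\pi)^{f_p},\qquad\alpha=\alpha_0u'/u,\qquad\beta=\beta_0u'u.\]
Then $\alpha$ and $\beta$ have norms $A$ and $B$. They are integral at the split primes by construction, and at the other primes because their norms are.

The matrix $\eta:\zeta\mapsto\alpha\zeta+\beta\bar\zeta$ has integer entries of size at most $|\alpha|+|\beta|\le2\sqrt A$, and determinant $A-B\ne0$. Since $\eta u=(s+t)u'$, the curve $H_\eta$ has a rational point. It is smooth because $\alpha\beta\ne0$. So it is an elliptic curve isogenous to $E$, and has rank $1$.
\end{proof}

Distinct pairs $(A,B)$ give distinct $\eta$. Taking $Y=X^2/4$, we see that Theorem \ref{thm:global}(b) follows from the next result, which is unconditional.

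\begin{prop}\label{prop:many}
For large $Y$ there are $\gg Y^2/\log Y$ admissible pairs with $A\le Y$ and $\mathsf M(A,B)$ invertible.
\end{prop}

We will construct a large family of pairs and show that, for most of them, every nonzero kernel vector involves a large prime factor of $A$. The diagonal entries at these primes turn out to be equidistributed, and some choice of them makes the matrix invertible.

\subsection{A family of admissible pairs}

Let $0<\epsilon<10^{-3}$ and $z=Y^\epsilon$, and let $w$ be a large absolute constant. Until Section \ref{sec:end}, implied constants are independent of $\epsilon$, and $Y$ is large in terms of $\epsilon$ and $w$. Define three sets of squarefree integers with no prime factor $\le w$:
\begin{itemize}
\item $\mathcal K_1$: those in $(Y^{1/100},Y^{1/50}]$ with all prime factors $1$ modulo $4$;
\item $\mathcal K_2$: those in $[1,z]$ with all prime factors $1$ modulo $4$;
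\item $\mathcal K_3$: all those in $[1,z]$.
\end{itemize}
Let $\mathcal F^+$ be the set of pairs $(A,B)\equiv(5,1)\pmod{32}$ with $B,4D\in(Y/4,Y/2]$ and
\begin{equation}\label{eq:shape}
A=k_1P,\qquad B=k_2Q,\qquad D=k_3R,\qquad A=B+4D,
\end{equation}
where $k_j\in\mathcal K_j$ and $P,Q,R$ are prime. Let $\mathcal F$ be the subset on which $(k_2,k_3)=1$.

We have $Y^{1/2}<P\le Y^{99/100}<Q,R$. A prime dividing two of $A,B,D$ divides all three, so it divides $k_2$ and $k_3$, and hence also $k_1$. It follows that all pairs in $\mathcal F$ are admissible.

\begin{lem}\label{lem:triples}
Let $k=k_1k_2k_3\le Y^{1/10}$ be odd and squarefree. For $j$ of the primes $p\mid k$, prescribe the value of $\leg Bp$ if $p\mid k_1$, or of $\leg Ap$ if $p\mid k_2k_3$. Then the number of solutions of \eqref{eq:shape} in primes $P,Q,R>Y^{1/5}$ with $A\le Y$ is
\[\ll\frac{Y^2}{2^j\phi(k)(\log Y)^3}.\]
\end{lem}
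\begin{proof}
The integer solutions $(P,Q,R)$ form a lattice, which has index $k$ in the $(B,D)$-plane. At each odd $p\le Z:=Y^{1/5}$ we remove the classes with $p\mid PQR$. For $p\nmid k$ this gives $\vartheta_p=3/p-2/p^2$. For $p\mid k$ two of $P,Q,R$ are proportional modulo $p$, and $1-\vartheta_p=(1-1/p)^2$. A prescribed symbol halves the latter quantity. Apply Lemma \ref{lem:sieve} with $2k$ and $k$ in place of $k$ and $k_0$.
\end{proof}

\begin{lem}\label{lem:size}
If $w$ is a sufficiently large absolute constant, then $|\mathcal F|\gg\epsilon^{3/2}Y^2/\log Y$.
\end{lem}
\begin{proof}
Put $V_j=\sum_{k\in\mathcal K_j}1/k$ and $V=V_1V_2V_3$. By Wirsing's theorem, $V\gg_w(\log Y)^{1/2}(\log z)^{3/2}$, and the sum of $1/k$ over all divisors $k$ of elements of $\mathcal K_j$ is at most $4V_j$. The same sum with $1/\phi(k)$ in place of $1/k$ is $O(V_j)$. In the rest of the proof, implied constants are independent of $w$.

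We count $\mathcal F^+$ with weight $\log P\log Q\log R$ by the circle method. Write $A=32n_1+5$, $B=32n_2+1$ and $D=8n_3+1$, so that the equation becomes $n_1=n_2+n_3$. Let $S_1(\theta)=\sum(\log P)e(n_1\theta)$, summed over $A=k_1P\in(Y/2,Y]$ with $k_1\in\mathcal K_1$ and $A\equiv5\pmod{32}$. Define $S_2$ and $S_3$ likewise. The weighted count is $\int_0^1\overline{S_1}S_2S_3\,d\theta$. Put $L=(\log Y)^{40}$, and take as major arcs the $\theta$ within $L/Y$ of a reduced fraction $b/q$ with $q\le L$.

Both $k_1$ and $P$ exceed $Y^{1/100}$. So Vinogradov's estimate for bilinear sums \cite[Section 13.4]{iwk} gives $S_1\ll Y(\log Y)^{-10}$ on the minor arcs. By Parseval's identity these arcs contribute $O(Y^2(\log Y)^{-8})$.

On the major arcs we apply the Siegel--Walfisz theorem to $P$, $Q$ and $R$. For even $q$ there is no main term, since each $n_j$ is equidistributed modulo powers of $2$. For odd $q$ the main term of $S_j(b/q+\theta')$ is
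\[2\,e(-r_jb\,\overline{32}/q)\,\sigma_j(q)\sum_{n_j}e(n_j\theta'),\qquad\sigma_j(q):=\sum_{k\in\mathcal K_j}\frac{c_q(k)}{k\phi(q)}.\]
Here $(r_1,r_2,r_3)=(5,1,4)$, the bar denotes an inverse modulo $q$, $c_q$ is Ramanujan's sum, and $n_j$ runs over all integers in its interval. The phases cancel in the product, so the weighted count is
\[\mathfrak J\sum_{q\le L,\ q\text{ odd}}\phi(q)\sigma_1(q)\sigma_2(q)\sigma_3(q)+O(Y^2(\log Y)^{-8}),\qquad\mathfrak J\asymp Y^2.\]
If $P^+(q)\le w$ then $\sigma_j(q)=V_j\mu(q)/\phi(q)$. These $q$ contribute $V\prod_{2<p\le w}(1-(p-1)^{-2})\ge V/2$ to the sum. For any $q$, the bound $|c_q(k)|\le(q,k)$ gives $\sigma_j(q)\ll V_j\tau(q)/\phi(q)$. So the other $q$, all of which exceed $w$, contribute $O(Vw^{-1/2})$. Hence $|\mathcal F^+|\gg VY^2/(\log Y)^3$.

For a pair in $\mathcal F^+\setminus\mathcal F$, the integer $e=(k_2,k_3)$ exceeds $w$ and divides $k_1$, and the $k_j/e$ are pairwise coprime. Dividing by $e$ and applying Lemma \ref{lem:triples} with $Y/e$ in place of $Y$, we get $|\mathcal F^+\setminus\mathcal F|\ll VY^2(\log Y)^{-3}\sum_{e>w}e^{-2}$. This is at most $|\mathcal F^+|/2$ if $w$ is large.
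\end{proof}

We fix $w$ from now on.

\subsection{Kernel vectors supported on small primes}

For odd squarefree $k>1$ put
\[J_x(k):=\sum_\pm\prod_{2<p\le x}\left(1+\frac1p\leg{\pm k}p\right).\]
We need to know that these products are bounded on average. Shortening them by a zero-density estimate is a familiar device; see \cite{gs}.

\begin{lem}\label{lem:euler}
Let $f\ge0$ be multiplicative and supported on odd squarefree integers. Suppose that $f(p)\le2/p$, and that $\prod_{p\le y}(1+f(p))\ll(\log y)^\kappa$ for all $y\geq2$, where $\kappa>0$. Then, uniformly in $x$,
\[\sum_{k>1,\ P^+(k)\le z}f(k)J_x(k)^2\ll(\log z)^\kappa.\]
\end{lem}
\begin{proof}
Let $\chi$ be either of the characters $\leg{\pm k}\cdot$, of conductor $k$ or $4k$. By the Siegel--Walfisz theorem,
\begin{equation}\label{eq:pnt}
\sum_{p\le t}\chi(p)\log p\ll t/\log t
\end{equation}
for $t\ge\exp(k^{1/10})$. Hence $J_x(k)\ll k^{1/10}$.

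The primitive $L$-functions of conductor at most $M$ have in total $O((M^2T)^{3(1-\sigma)}(\log MT)^{14})$ zeros with real part at least $\sigma\geq\frac12$ and height at most $T$ \cite[Theorem 12.2]{montgomery}. So for all but $O(K^{1/2})$ of the $k\in(K,2K]$, neither of our two $L$-functions has a zero with real part at least $19/20$ and height at most $K$. As $f(k)\ll k^{-9/10}$, the exceptions contribute $O(1)$ in total. For the other $k$, the explicit formula extends \eqref{eq:pnt} to all $t\ge(\log k)^{100}$. The primes $p>\log k$ then change $J_x(k)$ by only a bounded factor.

Write such a $k$ as $k'\ell$, where $\ell=P^+(k)\in(L,2L]$ and $L\geq2$ is a power of $2$. Put $y=\min(x,\frac14\log L)$. By Mertens' theorem,
\[J_x(k)^2\ll\left(1+\frac{\log k'}{\log L}\right)J_y(k'\ell)^2.\]
For fixed $k'$, the value $J_y(k'\ell)^2$ depends only on $\ell$ modulo $\prod_{2<p\le y}p\le L^{1/2}$. Its mean over the reduced classes is at most $4\prod_p(1+p^{-2})$. So the Brun--Titchmarsh inequality gives $\sum_{L<\ell\le2L}f(\ell)J_y(k'\ell)^2\ll1/\log L$. Also
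\[\sum_{P^+(k')\le2L}f(k')\left(1+\frac{\log k'}{\log L}\right)\le\bigg(1+\sum_{p\le2L}\frac{f(p)\log p}{\log L}\bigg)\prod_{p\le2L}(1+f(p))\ll(\log L)^\kappa.\]
Summing $(\log L)^{\kappa-1}$ over powers of two $L\le z$ finishes the proof.
\end{proof}

Call $(A,B)\in\mathcal F$ \emph{exceptional} if \eqref{eq:kernel} has a solution $(m,n,d)\ne(1,1,1)$ with $P^+(m)\le z$.

\begin{lem}\label{lem:exceptional}
There are $O(\epsilon^{7/4}Y^2/\log Y)$ exceptional pairs.
\end{lem}
\begin{proof}
Let $\Pi_x(k)$ be the product of $1+\frac1{p-1}$ over the odd $p\le x$ with $\leg kp=1$. Let $\Pi'_x(k)$ be the same product restricted to $p\equiv1\pmod4$. Then
\begin{align*}
\Pi_x(k)&\ll(\log x)^{1/2}J_x(k)^{1/2},&\Pi'_x(k)&\ll(\log x)^{1/4}J_x(k)^{1/2}\qquad(k>1),\\
\Pi_x(1)&\ll\log x,&\Pi'_x(1)&\ll(\log x)^{1/2}.
\end{align*}

Fix $(m,n,d)$, and note that $m\mid k_1$. The conditions \eqref{eq:kernel} say that $nd$, $md$ and $mn$ are residues modulo all primes dividing $k_1/m$, $k_2/n$ and $k_3/d$ respectively. They also prescribe a symbol, in the sense of Lemma \ref{lem:triples}, at each $p\mid mnd$. Applying that lemma and summing over $k_1/m$, $k_2/n$ and $k_3/d$, we bound the number of exceptional pairs by a constant times
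\[\frac{Y^2}{(\log Y)^3}\sum_{(m,n,d)\ne(1,1,1)}\frac{\Pi'_Y(nd)\,\Pi'_z(md)\,\Pi_z(mn)}{2^{\omega(mnd)}\phi(mnd)}.\]
Here $mnd$ is odd and squarefree, $P^+(mnd)\le z$, and all prime factors of $mn$ are $1$ modulo $4$.

With the weight $2^{-\omega}/\phi$, the sums over $m$, $n$ and $d$ are $O((\log z)^{1/4})$, $O((\log z)^{1/4})$ and $O((\log z)^{1/2})$ respectively. A product of at most three factors $J^{1/2}$ is at most $1$ plus the sum of the corresponding $J^2$. By Lemma \ref{lem:euler}, with $k=nd$, $md$ or $mn$, inserting one factor $J^2$ does not change the bounds just given. So the sum over $(m,n,d)$ splits as follows.
\begin{center}
\begin{tabular}{ll}
Variables greater than $1$&Contribution\\\hline
at least two&$O((\log Y)^{1/4}(\log z)^{7/4})$\\
only $d$&$O((\log Y)^{1/4}(\log z)^{7/4})$\\
only $n$&$O((\log Y)^{1/4}(\log z)^{5/4})$\\
only $m$&$O((\log Y)^{1/2}\log z)$
\end{tabular}
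\end{center}
For large $Y$ each of these is $O(\epsilon^{7/4}(\log Y)^2)$.
\end{proof}

\subsection{Equidistribution at the large primes}

The next lemma is an instance of the $q$-analogue of van der Corput's method, due to Heath-Brown \cite{hbhybrid} and Graham and Ringrose \cite{gr}.

\begin{lem}\label{lem:vdc}
Let $p>z$ be an odd prime. Let $\psi_1,\dots,\psi_8:\Z\to[-1,1]$ have periods $q_1,\dots,q_8$ coprime to $p$. If $U\geq z\max(p,q_1,\dots,q_8)$, then for any interval $I$ of length at most $U$ and any $u_0\in\Z$,
\[\sum_{u\in I}\leg{u+u_0}p\psi_1(u)\cdots\psi_8(u)\ll Uz^{-1/512}.\]
\end{lem}
\begin{proof}
Let $\varphi:\Z\to[-1,1]$ be supported on $I$. Averaging over shifts by $hq_j$ with $1\le h\le z$ and applying Cauchy--Schwarz gives
\[\bigg|\frac1U\sum_u\varphi(u)\psi_j(u)\bigg|^2\ll\frac1z+\max_{1\le h<z}\bigg|\frac1U\sum_u\varphi(u)\varphi(u+hq_j)\bigg|.\]
Differencing preserves the periods of the other factors, so we may do this eight times. If $\Sigma$ is the sum in the lemma, we obtain
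\[\left|\frac\Sigma U\right|^{256}\ll\frac1z+\bigg|\frac1U\sum_{u\in I'}\leg{\Phi(u)}p\bigg|,\qquad\Phi(u)=\prod_{e\in\{0,1\}^8}\Big(u+u_0+\sum_je_jh_jq_j\Big),\]
for some interval $I'\subseteq I$ and some integers $1\le h_j<z$.

If $\Phi$ were a square modulo $p$, then $\prod_j(1+T^{h_jq_j})$ would vanish in $\F_2[T]/(T^p-1)$. But $p\nmid h_jq_j$, so this product is nonzero at a primitive $p$th root of unity in $\overline\F_2$. By Weil's bound for complete sums, the sum over $I'$ is therefore $O(Up^{-1/2}+p)=O(Uz^{-1/2})$.
\end{proof}

Let $\mathcal F(k_2,k_3)$ be the subset of $\mathcal F$ with given coprime $k_2$ and $k_3$.

\begin{lem}\label{lem:trilinear}
For each $A$ occurring in $\mathcal F(k_2,k_3)$, choose $c_A\in[-1,1]$ and a divisor $m_A\mid A$ with $P^+(m_A)>z$. Then
\[\sum_{(A,B)\in\mathcal F(k_2,k_3)}c_A\leg B{m_A}\ll\frac{Y^2}{k_2k_3}z^{-1/2048}.\]
\end{lem}
\begin{proof}
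Put $K=32k_2k_3$ and $U=\lceil Y/K\rceil$. The pair $(B,4D)$ lies in one of $k_2k_3$ classes modulo $K$. Fix one, and write $B=B_0+Ku$ and $4D=D_0+Kv$ with $0\le u,v<U$. Then $A=A_{u+v}$, where $A_j:=B_0+D_0+Kj$. Define
\[G_j(u)=c_{A_j}\leg{B_0+Ku}{m_{A_j}}\]
if $A_j$ occurs in $\mathcal F(k_2,k_3)$, and $G_j=0$ otherwise.

Membership in $\mathcal F(k_2,k_3)$ is given by separate conditions on $A$, $B$ and $D$. So our class contributes $\Sigma=\sum_{u,v}f(u)f'(v)G_{u+v}(u)$ for some indicator functions $f$ and $f'$. It suffices to show that $\Sigma\ll U^2z^{-1/2048}$. Two applications of Cauchy--Schwarz remove $f$ and $f'$, leaving
\[\Sigma^4\le U^4\sum_{|j|,|s|,|t|\le2U}\bigg|\sum_{u\in I_{j,s,t}}G_j(u)G_{j+s}(u)G_{j+t}(u+t)G_{j+s+t}(u+t)\bigg|,\]
where each $I_{j,s,t}$ is an interval of length at most $U$.

Given $j$ with $G_j\ne0$, let $p=P^+(m_{A_j})$. Then $z<p\le Y^{99/100}\le U/z$ and $p\nmid K$. There are $O(U^2/z)$ pairs $(s,t)$ with $p\mid st(s+t)$, and for these we bound the inner sum by $U$. For the other pairs, $p$ divides none of $A_{j+s}$, $A_{j+t}$, $A_{j+s+t}$. Split each of the four Jacobi symbols according to the factorization $A=k_1P$, in which both factors are at most $Y^{99/100}$. The summand becomes $\leg{u+u_0}p$ times eight periodic functions as in Lemma \ref{lem:vdc}. Hence $\Sigma^4\ll U^8z^{-1/512}$.
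\end{proof}

\subsection{Proof of Proposition \ref{prop:many}}\label{sec:end}

By Lemmas \ref{lem:size} and \ref{lem:exceptional}, we can fix $\epsilon$ so small that for all large $Y$ at least half of the pairs in $\mathcal F$ are not exceptional.

Take a pair that is not exceptional, and let $\mathcal T$ be the set of primes $p>z$ dividing $A$. Then $|\mathcal T|\le1/\epsilon$. We claim that the diagonal entries of $\mathsf M(A,B)$ at $\mathcal T$ can be changed so as to make the matrix invertible.

Among all such modifications choose $\mathsf M$ with smallest kernel, and suppose $0\neq x\in\ker\mathsf M$. If $x$ vanished on $\mathcal T$ it would lie in the kernel of $\mathsf M(A,B)$, and the pair would be exceptional. So $x_p=1$ for some $p\in\mathcal T$. Let $\mathsf M'$ be obtained from $\mathsf M$ by changing the $(p,p)$ entry. If $\mathsf M'x'=0$, then by symmetry $0=x^t\mathsf M'x'=x'_p$, and so $\mathsf Mx'=0$. Thus $\ker\mathsf M'\subseteq\ker\mathsf M$. The inclusion is strict because $x_p=1$. This contradiction proves the claim.

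The matrix $\mathsf M(A,B)$ is determined by $A$, $k_2$, $k_3$ and the signs $\leg Bp$ for $p\mid A$. These signs enter only through the diagonal entries at the primes $p\mid A$. Fourier expansion in the signs gives
\[\mathbf 1_{\mathsf M(A,B)\text{ invertible}}=\sum_{m\mid A}c(A,k_2,k_3,m)\leg Bm,\qquad c(A,k_2,k_3,m)\in[-1,1].\]
The terms with $P^+(m)\le z$ add up to the proportion of choices of diagonal entries at $\mathcal T$ that give an invertible matrix. This is always nonnegative, and by the claim it is at least $2^{-1/\epsilon}$ when the pair is not exceptional.

Each $A$ has $Y^{o(1)}$ divisors with $P^+(m)>z$. For each $(k_2,k_3)$ and each $j$, apply Lemma \ref{lem:trilinear} with $m_A$ the $j$th of these divisors, taking $c_A=0$ if there is none. Summing, we conclude that
\[\#\{(A,B)\in\mathcal F:\mathsf M(A,B)\text{ invertible}\}\ge2^{-1-1/\epsilon}|\mathcal F|-O\big(Y^{2-\epsilon/2048+o(1)}\big)\gg\frac{Y^2}{\log Y}.\]
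This proves Proposition \ref{prop:many}, and with it Theorem \ref{thm:global}(b).\qed

\begin{thebibliography}{99}

\bibitem{bhcubic} M. Bhargava, \emph{A positive proportion of plane cubics fail the Hasse principle}, arXiv:1402.1131.

\bibitem{bhsieve} M. Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.

\bibitem{bcf} M. Bhargava, J. Cremona and T. Fisher, \emph{The proportion of genus one curves over $\Q$ defined by a binary quartic that everywhere locally have a point}, arXiv:2004.12085.

\bibitem{bh} M. Bhargava and W. Ho, \emph{On average sizes of Selmer groups and ranks in families of elliptic curves having marked points}, arXiv:2207.03309.

\bibitem{ckr} S. Chan, P. Koymans and N. Rome, \emph{Serre's problem for multiple conics}, arXiv:2504.21792.

\bibitem{cts} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{Hasse principles from BSD for small Selmer corank}, arXiv:2612.02859.

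\bibitem{gr} S. W. Graham and C. J. Ringrose, \emph{Lower bounds for least quadratic nonresidues}, in Analytic Number Theory, Progr. Math. 85, Birkh\"auser, 1990.

\bibitem{gs} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. 13 (2003).

\bibitem{hbhybrid} D. R. Heath-Brown, \emph{Hybrid bounds for Dirichlet $L$-functions}, Invent. Math. 47 (1978).

\bibitem{hbselmer} D. R. Heath-Brown, \emph{The size of Selmer groups for the congruent number problem, II}, with an appendix by P. Monsky, Invent. Math. 118 (1994).

\bibitem{ik} Y. Ishitsuka and Y. Kanamura, \emph{On the proportions of soluble forms in some families of locally soluble binary quartic forms}, arXiv:2306.15233.

\bibitem{iwk} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{kowalski} E. Kowalski, \emph{The Large Sieve and its Applications}, Cambridge Univ. Press, 2008.

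\bibitem{kp} P. Koymans and C. Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768.

\bibitem{lrs} D. Loughran, N. Rome and E. Sofos, \emph{The leading constant for rational points in families}, arXiv:2210.13559.

\bibitem{ls} D. Loughran and A. Smeets, \emph{Fibrations with few rational points}, Geom. Funct. Anal. 26 (2016).

\bibitem{love} J. Love, \emph{Rational configuration problems and a family of curves}, arXiv:2310.02534. Numbering follows the arXiv version.

\bibitem{mr} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. 181 (2010).

\bibitem{montgomery} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{openai} OpenAI, \emph{A pointwise $2$-converse for elliptic curves with rational two-torsion}, preprint, 2026, \url{https://github.com/openai/math}.

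\bibitem{serre} J.-P. Serre, \emph{Sp\'ecialisation des \'el\'ements de $\mathrm{Br}_2(\Q(T_1,\dots,T_n))$}, C. R. Acad. Sci. Paris S\'er. I Math. 311 (1990).

\bibitem{sd} P. Swinnerton-Dyer, \emph{Rational points on certain intersections of two quadrics}, in Abelian Varieties (Egloffstein, 1993), de Gruyter, 1995.

\bibitem{tenenbaum} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., 2015.

\bibitem{yu} G. Yu, \emph{Average size of $2$-Selmer groups of elliptic curves, I}, Trans. Amer. Math. Soc. 358 (2006).

\end{thebibliography}

\end{document}
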